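\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\gen}{gen}

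\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Formulas for monodromy in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a one-parameter family cut out by a Newton non-degenerate system of equations in a toric variety. We determine the Jordan form of monodromy and the equivariant limit mixed Hodge numbers of every compactly supported cohomology group of its nearby fiber or Milnor fiber. For the nearby fiber we also determine the refined limit mixed Hodge numbers. There is no restriction on the number of equations, the Newton polyhedra or the eigenvalues. This extends formulas of Stapledon for hypersurfaces, which for general families describe monodromy only on the graded pieces of the Deligne weight filtration. Our formulas combine weighted Ehrhart theory with the ranks of explicit matrices, and we show that the Ehrhart data alone do not determine the Jordan form. For convenient complete intersection singularities we obtain a closed, non-negative formula for all Jordan blocks.
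\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start with a case in which the answer is a closed formula. Let $f_1,\ldots,f_k\in\C[x_1,\ldots,x_n]$, with $k<n$, be convenient and non-degenerate polynomials vanishing at the origin (see Section~\ref{s:Milnor}). The restriction of $f_k$ to the germ $\{f_1=\cdots=f_{k-1}=0\}$ has a \define{Milnor fiber} of dimension $n-k$. The eigenvalues of monodromy on its middle cohomology were found by Varchenko \cite{Var} for $k=1$ and by Oka \cite{Oka} in general. For $k=1$, Stapledon \cite[Corollary~6.22]{Sta} expressed the number of Jordan blocks of each size and eigenvalue as a sum of non-negative terms, after earlier work of Matsui and Takeuchi \cite{MT}; see also \cite{JKSY}.

\begin{ntheorem}[Corollary~\ref{c:icis}]
For every $k$, the numbers of Jordan blocks of each size and each eigenvalue are given by a non-negative formula. Its ingredients are local weighted $h^*$-polynomials and the local $h$-polynomials of two subdivisions of products of simplices.
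\end{ntheorem}

Esterov and Takeuchi \cite{ET} gave algorithms in this setting, and Stapledon anticipated that the Cayley trick would lead to explicit formulas. The second subdivision has no counterpart when $k=1$. It contributes only to the eigenvalue $1$.

This is an application of a result on arbitrary degenerations. Let $X$ be a family over a punctured disc, with fiber $X_{\gen}$ and monodromy operator $T$. Suppose first that $X$ is a sch\"on hypersurface of a torus, with Newton polytope $P$ and height function $\nu$. Extending joint work with Katz \cite{KSG}, Stapledon \cite[Theorem~5.7]{Sta} computed the \define{equivariant refined limit mixed Hodge numbers} of $X$ from the weighted Ehrhart theory of $(P,\nu)$. These numbers give the Jordan form of $T$ on the graded pieces $\Gr^W_rH^m_c(X_{\gen})$ of the Deligne weight filtration. The proof uses the motivic nearby fiber, which is an additive invariant. It therefore does not see the extensions between the graded pieces, and it separates cohomological degrees only when a Lefschetz theorem is available.

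Later work treats the eigenvalues for which these two difficulties disappear. Takeuchi and Tib\u{a}r \cite{TT}, T.~Saito \cite{TS}, and T.~Saito and Takeuchi \cite{ST} find Jordan blocks for non-convenient polynomials, non-isolated singularities, and families of complete intersections respectively. In each case they exclude a finite set of eigenvalues determined by the Newton polyhedra.

Our main result excludes nothing. To a system of $k$ equations on a toric variety we attach a complex $\cS$ of lattice polytopes with a piecewise linear height function $\nu$. To each cell $F\in\cS$ and each integer $m$ we attach a finite-dimensional graded vector space $I^m(F)$, on which $\nu$ acts by multiplication. It is the homology of an explicit complex of Koszul type (Definition~\ref{d:I}). Let $j^m_r(F)$ be the number of Jordan blocks of size $r$ of $\nu$ on $I^m(F)$, and let $l^*(F,\nu;u)\in\Z[\Q/\Z][u]$ be the local weighted $h^*$-polynomial of $F$.

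\begin{ntheorem}[Theorems~\ref{t:main} and \ref{t:refined}]
Let $X$ be a non-degenerate family in a toric variety, and let $X_{\gen}$ be its nearby fiber, or its Milnor fiber at a torus-fixed point. The numbers $J^m_{r,\alpha}$ of Jordan blocks of $T$ on $H^m_c(X_{\gen})$ with size $r$ and eigenvalue $\alpha$ satisfy
\[
\sum_\alpha J^m_{r,\alpha}\,\alpha=\sum_{F\in\cS}l^*(F,\nu;1)\,j^m_r(F).
\]
Similar non-negative formulas give the equivariant limit mixed Hodge numbers of each $H^m_c(X_{\gen})$ and, for the nearby fiber, their refinement by the Deligne weight filtration.
\end{ntheorem}

The toric variety and the fibers may be singular, and the Newton polyhedra need not be convenient or full-dimensional. For the Jordan form one may triangulate $\cS$, after which only face rings of simplicial complexes are needed (Lemma~\ref{l:triangulate}).

The numbers $j^m_r(F)$ come from ranks of matrices. One might hope to replace them by counts of faces and lattice points, as in \cite{Sta}. This fails already for hypersurfaces of tori.

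\begin{ntheorem}[Theorem~\ref{t:jump}]
There are sch\"on hypersurfaces of a four-dimensional torus that have the same Newton polytope, induce the same unimodular triangulation, and have the same refined limit mixed Hodge numbers, but whose monodromy operators on $H^3_c$ have different Jordan forms.
\end{ntheorem}

The proof of the main theorem runs as follows. The Cayley trick \cite{DK} replaces the system by one function on a toric variety. The relative cohomology groups of the initial forms of this function, with coefficients in the universal unipotent local system, fit together into a sheaf on $\cS$. This sheaf determines both the cohomology of $X_{\gen}$ and the action of $\log T_u$, where $T_u$ is the unipotent part of $T$. We show that it is pure in the sense of \cite{BBFK,BL}, so that it splits into sheaves that depend only on $\cS$. The multiplicities are then read off from Stapledon's formulas, which we use as input.

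Several of these ideas have appeared elsewhere. The relation between unipotent sheaves on toric varieties and sheaves on fans is due to Braden and Lunts \cite{BrL}. Borisov and Mavlyutov \cite{BM} applied sheaves on fans to Jacobian rings, and Reichelt and Walther \cite{RW} described weight filtrations of GKZ systems by toric intersection cohomology. We use two arguments of Beilinson \cite{Be1,Be2}. For a hypersurface of a torus with $\cS$ a triangulation, the description of monodromy as multiplication in a face ring is familiar from $\Gamma$-series solutions of GKZ systems; see Stienstra \cite{Sti} and Borisov and Horja \cite{BH,Ho}.

\subsection{Organization of the paper}
Section~\ref{s:geometry} contains the geometric preliminaries, and Section~\ref{s:combinatorics} defines the combinatorial invariants. The main formulas are proved in Section~\ref{s:main}. Section~\ref{s:applications} applies them to hypersurfaces of tori and to Milnor fibers.

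\medskip
\noindent{\it Notation and conventions.}
Toric varieties are normal. An eigenvalue $e^{2\pi\sqrt{-1}\beta}$ is identified with $[\beta]\in\Q/\Z$. As in \cite{Sta}, monodromy acts on cohomology by pullback along the anti-clockwise geometric monodromy. Polyhedral complexes contain the empty cell, of dimension $-1$. We write $[n]=\{1,\ldots,n\}$. We use mixed Hodge modules \cite{Sai}. All functors are derived, the nearby cycle functor $\psi$ is not shifted, and a complex of mixed Hodge modules is called perverse if it is concentrated in degree $0$.

\section{Geometry of non-degenerate families}\label{s:geometry}

\subsection{Global and local families}
Let $Y$ be a toric variety with dense torus $(\C^*)^n$, and let $D_1,\ldots,D_k$ be invariant Cartier divisors. Let $f_i\in H^0(Y,\mathcal{O}(D_i))[t]$ be non-zero, so that $f_i$ is a linear combination of monomials $x^at^j$. Set
\[
X=\{f_1=\cdots=f_k=0\}\subseteq Y\times\C^*.
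\]
We treat two cases together, using a cone $\rho\subseteq\R^n$.
\begin{itemize}
\item In the \define{global case}, $\rho=\{0\}$, and $X_{\gen}$ is the fiber of $X$ over a small $t\ne0$.
\item In the \define{local case}, $\rho$ is a strictly convex rational cone of dimension $n$, $Y=\Spec\C[\rho\cap\Z^n]$, and all $D_i$ are zero. Here $X_{\gen}$ is the part of that fiber in an open ball of radius $\epsilon$ about the fixed point, where $0<|t|\ll\epsilon\ll1$.
\end{itemize}
In both cases, let $B=\Spec\C[\rho\cap\Z^n][t]$, with fixed point $0$, and let $q\colon Y\times\C^*\to B$ be the natural map.

Let $O\subseteq Y$ be an orbit, with character lattice $M_O\subseteq\Z^n$. Up to a monomial, $f_i|_O$ is a Laurent polynomial. Let $\xi\colon M_O\to\R$ be linear and positive on the non-zero points of $\rho\cap M_O$. The \define{initial form} of $f_i|_O$ with respect to $\xi$ is obtained by keeping the terms $x^at^j$ that minimize $\xi(a)+j$, and setting $t=1$.

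\begin{definition}
The family $X$ is \define{non-degenerate} if, for all such $O$ and $\xi$, the initial forms of the non-zero $f_i|_O$ have linearly independent differentials at each of their common zeros in $O$.
\end{definition}

This holds for general coefficients. For a hypersurface of a torus it is sch\"onness, and for the local family $\{f=t\}$ in $\C^n$ it is the usual non-degeneracy of $f$. Equations of the form $f_1=\cdots=f_{k-1}=tf_k-1=0$ give the monodromy at infinity of a function on a complete intersection.

\subsection{Limit mixed Hodge structures}
Let $\D_{X/\C^*}=\D_X(-1)[-2]$ be the relative dualizing complex, and put
\[
H_m(X_\infty)=H^{-m}(\psi_tq_*\D_{X/\C^*})_0,\qquad H^m_c(X_\infty)=H_m(X_\infty)^\vee.
\]
These are the Borel--Moore homology and the compactly supported cohomology of $X_{\gen}$, with their limit mixed Hodge structures. If $X_{\gen}$ is smooth, Poincar\'e duality converts our results into results on ordinary cohomology. Write $T=T_sT_u$ for the Jordan decomposition and $N=\log T_u$. The weight filtration of the limit is denoted by $M$. In the global case there is also the Deligne weight filtration $W$ of the fiber.

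For a mixed Hodge structure $H$, let $\gr H$ be the complex vector space obtained by taking graded pieces for both the weight and Hodge filtrations. This is an exact tensor functor. Since the powers of $N$ are morphisms of mixed Hodge structures, the triple $(\gr H,T_s,N)$ determines the Jordan form of $T$. We write
\[
E(H;u,v)=\sum_{p,q,\alpha}h^{p,q}(H)_\alpha\,\alpha\,u^pv^q,\qquad
E(H;u,v,w)=\sum_rE(\Gr^W_rH;u,v)\,w^r.
\]
For a variety or a family, $E$ denotes the alternating sum of these polynomials over the groups $H^m_c$.

\begin{lemma}\label{l:deform}
Fix the monomials that occur in each $f_i$. The non-degenerate choices of non-zero coefficients form a Zariski open set $\Omega$. The isomorphism class of $(\gr H_m(X_\infty),T_s,N)$ is constant on $\Omega$. In the global case, so is $E(H^m_c(X_\infty);u,v,w)$.
\end{lemma}

\begin{proof}
For each orbit $O\subseteq Y$, choose a smooth toric variety with dense torus $O\times\C^*$ that is proper over $B$, and whose fan refines the normal fans of the Newton polyhedra of the non-zero $f_i|_O$. Locally on it, $f_i|_O$ is a monomial times a function whose restrictions to the orbits over $0$ are initial forms. Non-degeneracy says that these functions cut those orbits transversally. This is an open condition, since the fiber over $0$ is proper.

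Let $\mathcal{X}$ be the universal family over $\Omega$, and let $\mathcal{X}_O$ be its part over $O$. Near any point over $\{0\}\times\Omega$, the closure of $\mathcal{X}_O$, with its normal crossings boundary and the function $t$, is a product over $\Omega$. Push the dualizing complex of $\mathcal{X}_O$ forward to $B\times\Omega$, apply $\psi_t$, and restrict to $\{0\}\times\Omega$. By properness and the product structure, the result has locally constant cohomology, and its formation commutes with passage to a point of $\Omega$. Both properties are stable under extensions. They therefore hold for $\D_{\mathcal{X}}$, which is an iterated extension of the direct images of the $\D_{\mathcal{X}_O}$.

Thus the groups $H_m(X_\infty)$ form a variation of mixed Hodge structure on the connected set $\Omega$, and $T_s$ and $N$ are morphisms of variations. This gives the first constancy statement. In the global case, the same argument shows that the homology of the fibers is a variation on the complement of $\{t=0\}$ in a neighborhood of $\{0\}\times\Omega$. The limits of its $W$-graded pieces are then variations on $\Omega$ too.
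\end{proof}

\subsection{Logarithmic sheaves}
Let $G$ be a torus of dimension $d$. Let $A_G=\Sym H_1(G,\Q)$, with maximal graded ideal $\fm$. Recall that $H_1(G,\Q)\cong\Q(1)^d$. The \define{logarithmic sheaf} $\Log_G$ is the inverse system of the admissible unipotent variations with fiber $A_G/\fm^r$ at the identity, on which a loop $\theta$ acts by $\exp\theta$; see \cite{HK}. The algebra $A_G$ acts on it by morphisms of variations, and its $\fm$-adic graded pieces are the constant variations $\Sym^rH_1(G,\Q)$. It is compatible with products of tori and with pullback by isogenies. In particular, it is equivariant for translations by torsion points.

Objects built from $\Log_G$ are treated as pro-objects. Functors are applied termwise, and statements about vanishing and isomorphisms refer to the resulting pro-objects of cohomology. The weights of $\fm^r$ tend to $-\infty$, so $\gr$ of each pro-Hodge structure below stabilizes in every bidegree. We regard it as an ordinary bigraded vector space.

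Put $\cU_G=\Log_G(d)[d]$. The cohomology of $\Log_{\C^*}$ is computed by multiplication by $\theta$ on $\Q[[\theta]]$. Hence $R\Gamma(G,\cU_G)$ is concentrated in degree $0$, where it maps isomorphically onto $H^d(G)(d)=H^{BM}_d(G)$. We fix an orientation of the positive real part $G_{>0}$ of each torus and each orbit that occurs. The class of $G_{>0}$ then identifies $H^0(G,\cU_G)$ with $\Q$.

We will use Beilinson's description of unipotent nearby cycles \cite{Be2}. Let $s$ be a function vanishing at a point $0$, let $j$ be the inclusion of $\{s\ne0\}$, and let $\cG$ be a complex on $\{s\neq0\}$. Then
\begin{equation}\label{e:nearby}
H^i(\psi_{s,1}\cG)_0\cong H^i\big(j_*(\cG\otimes s^*\cU_{\C^*})\big)_0,
\end{equation}
and $N$ corresponds, up to sign, to the generator $\theta$ of $H_1(\C^*)$. Indeed, the restriction of $j_*$ to $\{s=0\}$ is the shifted cone of the logarithm of monodromy on $\psi_{s,1}$ \cite[\S2]{Sai}. After tensoring with $\Log_{\C^*}$, this logarithm acts on $H^i(\psi_{s,1}\cG)_0[[\theta]]$ by $N\pm\theta$. That map is injective, with cokernel $H^i(\psi_{s,1}\cG)_0$.

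For an orbit $j\colon O\to Z$ of a toric variety, set $\cP_O=j_*\cU_O$. It is perverse because $j$ is affine. A complex is \define{orbit-constructible} if its cohomology sheaves are locally constant on orbits.

\begin{lemma}\label{l:P}
\begin{enumerate}
\item If $O'\subseteq\overline{O}$, there is a unique morphism $\res\colon\cP_O\to\cP_{O'}$ that is the identity on $H^0=\Q$. It is $A_O$-linear, and it identifies $\cP_{O'}$ with the restriction of $\cP_O$ to $\overline{O'}$.
\item Let $\pi$ be a toric morphism that maps orbits onto orbits with connected fibers. Then $\pi_*\cP_O=\cP_{\pi(O)}$, compatibly with $\res$ and with the action of $A_O$.
\item The restrictions of $\cP_O$ to closed invariant subsets are perverse, and the restriction maps between them are surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
A surjection of tori $p\colon G\to G'$ with connected kernel splits. The K\"unneth formula therefore gives an $A_G$-linear isomorphism $p_*\cU_G\cong\cU_{G'}$.

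For (1), let $Z'\subseteq\overline{O}$ be the invariant affine open set in which $O'$ is closed, and let $r\colon Z'\to O'$ be the equivariant retraction. A one-parameter subgroup contracts $Z'$ onto $O'$, so $r_*\cG=\cG|_{O'}$ for every orbit-constructible $\cG$ on $Z'$. Hence $\cP_O|_{O'}=(r|_O)_*\cU_O\cong\cU_{O'}$. By adjunction we get an $A_O$-linear morphism $\cP_O\to\cP_{O'}$ that is bijective on $H^0$. It is an isomorphism on every orbit $O''\subseteq\overline{O'}$, because both sides are direct images from $Z'$, and on $Z'$ the retraction to $O''$ factors through $r$. An endomorphism of the local system $\Log_{O'}$ is multiplication by an element of the completion of $A_{O'}$. It respects Hodge structures only if that element is a scalar. This proves uniqueness.

Part (2) follows from the first paragraph and uniqueness. For (3), the restrictions, and the fibers of the maps between them, are by (1) iterated extensions of the objects $j'_!\cU_{O'}$. These are perverse because the orbit inclusions $j'$ are affine.
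\end{proof}

If $O'\subseteq\overline{O}$ has codimension one, let $[O:O']=\pm1$ be the coefficient of $O'_{>0}$ in the boundary of $O_{>0}$. Define a complex $\cK$ on $Z$ whose term in degree $-m$ is
\[
\cK_m=\bigoplus_{\dim O+i=m}\cP_O\otimes\textstyle\bigwedge^iH_1(O,\Q).
\]
Its differential is the sum of two maps. The first is the Koszul differential for the action of $H_1(O,\Q)$ on $\cP_O$. The second is $(-1)^i\sum_{O'}[O:O']\res\otimes\operatorname{pr}$, where $\operatorname{pr}$ is induced by the projection $O\to O'$.

\begin{lemma}\label{l:resolution}
The complex $\cK$ represents the dualizing complex $\D_Z$.
\end{lemma}

\begin{proof}
Filter $Z$ by the dimension of orbits. The graded pieces of $\D_Z$ are $\bigoplus_{\dim O=m}j_*\Q_O(m)[2m]$. Hence $\D_Z$ is represented by a complex of perverse objects with $\bigoplus_{\dim O=m}j_*\Q_O(m)[m]$ in degree $-m$. A morphism from the summand of $O$ to the summand of a codimension one orbit $O'\subseteq\overline{O}$ is a multiple of the residue. It is therefore determined by the induced map $H^{BM}_m(O)\to H^{BM}_{m-1}(O')$. For the differential, this is the boundary map, which is multiplication by $[O:O']$. So the augmentations $\Log_O\to\Q_O$ define a chain map from $\cK$ to this complex. It is a quasi-isomorphism, since the Koszul complex of $\Log_O$ resolves $\Q_O$ and $j_*$ is exact.
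\end{proof}

\section{The combinatorics of Cayley complexes}\label{s:combinatorics}

\subsection{The Cayley complex}
Introduce variables $y_1,\ldots,y_k$ and put $\varphi=y_1f_1+\cdots+y_kf_k$. Let $C\subseteq\R^n\times\R^k\times\R$ be the cone generated by the exponents of the monomials of $\varphi$ in $(x,y,t)$, by $\rho\times0\times0$, and by $(0,0,1)$. Let $\deg$ be the sum of the coordinates of $\R^k$. Call a face of $C$ \define{bounded} if $\deg$ is positive on its non-zero elements.

Slice the bounded faces at $\deg=1$ and project them to $\R^{n+k}$. The result is a complex $\cS$ of lattice polytopes, the \define{Cayley complex}. The last coordinate defines a function $\nu$ that is linear on the cone over each cell and integral at vertices. In the global case, $\cS$ is a regular subdivision of the Newton polytope $P$ of $\varphi$ in the variables $(x,y)$. For $F\in\cS$, let $\varphi_F$ be the sum of the terms of $\varphi$ on the corresponding face of $C$, with $t=1$.

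Let $\tY$ be the total space of $\bigoplus_i\mathcal{O}(-D_i)$. It is a toric variety with character lattice $\Z^{n+k}$, and $\varphi$ is regular on $\tY\times\C$. Let $\Sigma$ be its fan. For $\tau\in\Sigma$, let $O_\tau$ be the corresponding orbit, and put
\[
d_\tau=\dim\tau^\perp,\qquad\cS_\tau=\{F\in\cS\mid F\subseteq\tau^\perp\}.
\]
If $Y=\C^n$, the spaces $\tau^\perp$ are the coordinate subspaces $\R^S\times\R^{S'}$, with $S\subseteq[n]$ and $S'\subseteq[k]$. If $Y$ is the torus, they are those with $S=[n]$.

\subsection{Weighted Ehrhart theory}
We recall the polynomials that we need from \cite{Stanley,KSC,Sta}. Let $g([G,F];z)$ be Stanley's $g$-polynomial of an interval of faces. For a cell $F$ of a complex $\cT$, set
\[
h(\lk_\cT F;z)=\sum_{F\subseteq F'\in\cT}z^{\dim F'-\dim F}(1-z)^{\dim\cT-\dim F'}g([F,F'];z^{-1}).
\]
If $\cT$ subdivides a polytope $Q$, the \define{local $h$-polynomial} is
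\begin{equation}\label{e:localh}
l_Q(\cT,F;z)=\sum_R(-1)^{\dim Q-\dim R}h(\lk_{\cT|_R}F;z)\,g([R,Q]^*;z),
\end{equation}
where $R$ runs over the faces of $Q$ containing $F$, and $*$ reverses the order.

For $F\in\cS$, the \define{weighted $h^*$-polynomial} and the \define{local weighted $h^*$-polynomial} are defined by
\[
h^*(F,\nu;u)=(1-u)^{\dim F+1}\sum_a[\nu(a)]u^{\deg a}=\sum_{G\subseteq F}l^*(G,\nu;u)\,g([G,F];u).
\]
Here $a$ runs over the lattice points in the cone over $F$, and $G$ runs over the faces of $F$. If $F$ is a simplex, then $l^*(F,\nu;1)$ is the sum of $[\nu(a)]$ over the lattice points in the open parallelepiped spanned by its vertices. In the global case, for a face $Q$ of $P$, put
\[
l^*(Q,\nu;u,v)=\sum_{F\in\cS|_Q}v^{\dim F+1}l^*(F,\nu;uv^{-1})\,l_Q(\cS|_Q,F;uv).
\]
Both versions of $l^*$ have non-negative coefficients \cite[Section~4]{Sta}.

\begin{theorem}[{\cite[Theorems~5.11 and 5.7]{Sta}}]\label{t:stapledon}
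\
\begin{enumerate}
\item Let $V_F$ be a non-degenerate hypersurface with Newton polytope $F$ in a torus of dimension $\dim F$. Let $\nu$ be a rational affine function that is integral on the exponents of its equation, and let $\exp(-2\pi\sqrt{-1}\nu)$ act by translation. Then
\begin{multline*}
(-1)^{\dim F+1}\big(uvE(V_F;u,v)-(uv-1)^{\dim F}\big)\\
=\sum_{G\subseteq F}v^{\dim G+1}l^*(G,\nu;uv^{-1})\,g([G,F];uv).
\end{multline*}
\item Let $X_Q$ be a sch\"on family of hypersurfaces in a torus of dimension $\dim Q$, with Newton polytope $Q$ and height function $\nu$. Then
\begin{multline*}
(-1)^{\dim Q+1}\big(uvw^2E(X_{Q,\infty};u,v,w)-(uvw^2-1)^{\dim Q}\big)\\
=\sum_{R\subseteq Q}w^{\dim R+1}l^*(R,\nu;u,v)\,g([R,Q];uvw^2).
\end{multline*}
\end{enumerate}
\end{theorem}

\subsection{Pure sheaves}
Let $A_F$ be the ring of complex polynomial functions on the linear span of $F$, with linear functions in degree $1$. A \define{sheaf} $\cF$ on $\cS$ consists of graded $A_F$-modules $\cF_F$, with compatible $A_F$-linear restriction maps to the faces of $F$. For a subcomplex $\cT$, let $\cF(\cT)=\varprojlim_{F\in\cT}\cF_F$. The sheaf is \define{pure} if every $\cF_F$ is free of finite rank and every map $\cF_F\to\cF(\partial F)$ is surjective. Write $\overline{\cF}_F=\cF_F/\fm\cF_F$.

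Each cell $G$ has a \define{minimal pure sheaf} $\cL^G$. It vanishes on the cells not containing $G$, and $\cL^G_G=A_G$. For $F\supsetneq G$, the module $\cL^G_F$ is the minimal graded free $A_F$-module surjecting onto $\cL^G(\partial F)$. We use the following results of \cite{BBFK,BL}, for rational fans.
\begin{enumerate}
\item[(P1)] Every pure sheaf is isomorphic to $\bigoplus_GL_G\otimes\cL^G$, for some finite-dimensional graded vector spaces $L_G$.
\item[(P2)] If $G\subseteq F$, the Hilbert polynomial of $\overline{\cL}{}^G_F$ is $g([G,F];z)$.
\item[(P3)] If $\cT$ subdivides a polytope $Q$, then $\cL^G(\cT)$ is a free $A_Q$-module.
\end{enumerate}
It follows that, for every subcomplex $\cT$ containing $G$,
\begin{equation}\label{e:hilb}
\Hilb(\cL^G(\cT);z)=h(\lk_\cT G;z)/(1-z)^{\dim\cT+1}.
\end{equation}
Indeed, each side is a sum of contributions of the cells of $\cT$. On the left, a cell contributes its sections that vanish on its boundary. The two sides agree when $\cT$ consists of the faces of one cell, by (P2) and the recursion defining $g$. So the contributions agree.

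\begin{example}\label{e:simplicial}
If $\cS$ is simplicial and $G\in\cT$, then $\cL^G(\cT)$ is the face ring of the closed star of $G$ in $\cT$. It has a variable $x_a$ for each vertex $a$, and a piecewise linear function $\ell$ acts as $\sum_a\ell(a)x_a$.
\end{example}

\subsection{The modules $I^m(F)$}
Let $A^1_\tau$ be the space of complex linear functions on $\tau^\perp$.

\begin{definition}\label{d:I}
For a sheaf $\cF$ on $\cS$, let
\[
K_m(\cF)=\bigoplus_{\tau\in\Sigma,\ d_\tau+i=m}\cF(\cS_\tau)\otimes\textstyle\bigwedge^iA^1_\tau,
\]
where $\bigwedge^i$ is given degree $i$. For $\omega=\ell_1\wedge\cdots\wedge\ell_i$, define
\begin{multline*}
\partial(\sigma\otimes\omega)=\sum_{j=1}^i(-1)^{j-1}\ell_j\sigma\otimes\ell_1\wedge\cdots\widehat{\ell_j}\cdots\wedge\ell_i\\
+(-1)^i\sum_{\tau'}[O_\tau:O_{\tau'}]\,\sigma|_{\cS_{\tau'}}\otimes\omega|_{\tau'^\perp},
\end{multline*}
where $\tau'$ runs over the cones of $\Sigma$ that have $\tau$ as a facet. Set
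\[
I^m(F)=H_{m+2k}\big(K(\cL^F)\big).
\]
Let $i^m(F;z)$ be its Hilbert polynomial, and let $j^m_r(F)$ be the number of Jordan blocks of size $r$ of multiplication by $\nu$ on it. In the global case, for a face $Q$ of $P$, define $i^m_P(Q;z)$ in the same way, with $\cS$ replaced by the complex of faces of $P$.
\end{definition}

Each $\cL^F(\cS_\tau)$ is finitely generated over $\Sym A^1_\tau$, so $I^m(F)$ is finite-dimensional. The differential preserves the grading, and $\nu$ raises it by one.

\begin{lemma}\label{l:triangulate}
The sum $\sum_{F\in\cS}l^*(F,\nu;1)\,j^m_r(F)$ does not change if $\cS$ is replaced by a triangulation $\cS'$ of $\cS$ with the same vertices.
\end{lemma}

\begin{proof}
For $G\in\cS'$, the rule $F\mapsto\cL^G(\cS'|_F)$ defines a sheaf on $\cS$ with the same complex $K$ as $\cL^G$. It is pure by (P3). Its rank at $F$ is the number of maximal simplices of $\cS'|_F$ containing $G$. Fix $\alpha$, and take the direct sum of these sheaves, with multiplicities the coefficients of $\alpha$ in $l^*(G,\nu;1)$. Since $h^*(F,\nu;1)$ is additive over maximal simplices, the rank of this sum at $F$ is the coefficient of $\alpha$ in $h^*(F,\nu;1)$. The analogous sum of the minimal sheaves of $\cS$ has the same ranks, by (P2). By (P1) and induction on cells, the ranks determine a pure sheaf up to shifts of its summands.
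\end{proof}

\section{Degenerations of complete intersections}\label{s:main}

We can now state the main results. Regard the degree $i$ part of $I^m(F)$ as having Hodge type $(-i,-i)$ and trivial action of $T_s$.

\begin{theorem}\label{t:main}
Let $X$ be a non-degenerate family, global or local. There are bigraded vector spaces $L_F$ with an action of $T_s$, satisfying $E(L_F^\vee;u,v)=v^{\dim F+1}l^*(F,\nu;uv^{-1})$, and equivariant isomorphisms
\[
\gr H_m(X_\infty)(k)\cong\bigoplus_{F\in\cS}L_F\otimes I^m(F)
\]
under which $N$ corresponds to $1\otimes\nu$. In particular, for all $m$ and $r$,
\begin{align*}
\sum_\alpha J^m_{r,\alpha}\,\alpha&=\sum_{F\in\cS}l^*(F,\nu;1)\,j^m_r(F),\\
(uv)^kE(H^m_c(X_\infty);u,v)&=\sum_{F\in\cS}v^{\dim F+1}l^*(F,\nu;uv^{-1})\,i^m(F;uv).
\end{align*}
\end{theorem}

\begin{theorem}\label{t:refined}
Let $X$ be a non-degenerate global family. For every $m$,
\[
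(uvw^2)^kE(H^m_c(X_\infty);u,v,w)=\sum_{Q\subseteq P}w^{\dim Q+1}l^*(Q,\nu;u,v)\,i^m_P(Q;uvw^2),
\]
where $Q$ runs over the faces of $P$.
\end{theorem}

The Hodge types of $H^m_c(X_\infty)$ satisfy $p,q\le n$. So only the part of $K(\cL^F)$ of degree at most $n+k$ matters, and each formula is a finite computation.

By Lemma~\ref{l:deform}, we may assume in the proofs that the coefficients of the $f_i$ are general. By Bertini's theorem, $\varphi_F$ then defines a smooth reduced hypersurface of the torus for each non-empty $F\in\cS$.

\subsection{An exact functor}
Choose $e>0$ such that $T^e$ is unipotent and $e\nu$ is integral on the lattice points of all cones over cells. Make the base change $t=s^e$, keeping the notation $X$, $B$ and $q$. Then $T_s$ is induced by the deck transformation $\gamma\colon s\mapsto\exp(-2\pi\sqrt{-1}/e)s$, and the logarithm of monodromy becomes $eN$.

Let $R$ be the semigroup ring of $C\cap(\Z^{n+k}\times\frac1e\Z)$, graded by $\deg$, and let $V=\Spec R$. The degree zero part of $R$ is the coordinate ring of $B$. Let $q_V\colon V\to B$ be the resulting map, and let $V_0$ be its reduced fiber over $0$.

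The orbits in $V_0$ correspond to the bounded faces of $C$, hence to the cells of $\cS$. The orbit $O_F$ has dimension $\dim F+1$. Its characters are the monomials $(x,y)^as^{e\nu(a)}$, for lattice points $a$ in the span of $F$. Thus $A_{O_F}\otimes\C=A_F$. The element $\varphi\in R$ has degree one and restricts to $\varphi_F$ on $O_F$. The transformation $\gamma$ acts on $O_F$ as translation by $\exp(-2\pi\sqrt{-1}\nu)$. For a subcomplex $\cT$, let $V(\cT)\subseteq V_0$ be the union of the corresponding orbits.

The monomials of $R$ are regular on $\tY\times\C^*$, so there is a toric morphism
\[
\pi\colon\tY\times\C^*\to V.
\]
It maps $O_\tau\times\C^*$ onto the orbit of the face $C\cap(\tau^\perp\times\R)$. The fibers are connected, because the inclusion of character lattices is saturated. The closure of this orbit meets $V_0$ in $V(\cS_\tau)$.

For a complex $\cG$ on any of these varieties, let $\cG^\circ$ be the extension by zero of its restriction to $\{\varphi\ne1\}$. Scaling the variables $y_i$ identifies $\{\varphi\ne0\}$ with $\{\varphi=1\}\times\C^*$, and orbit-constructible complexes are locally constant along the second factor. By smooth base change, the operation $\cG\mapsto\cG^\circ$ on such complexes commutes with direct images under $\pi$ and under inclusions of orbits. For $\cG$ on $V_0$, define
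\[
\Phi(\cG)=R\Gamma(V_0,\cG^\circ).
\]
The proof of the second part of the next lemma follows Beilinson \cite{Be1}.

\begin{lemma}\label{l:Phi}
\begin{enumerate}
\item If $\cG$ is orbit-constructible on $V$, the natural map $(q_{V*}\cG^\circ)_0\to\Phi(\cG|_{V_0})$ is an isomorphism.
\item If $\cG$ is perverse and orbit-constructible on $V_0$, then $\Phi(\cG)$ is concentrated in degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline{V}=\Proj R[y_0]$, with $\deg y_0=1$. It is proper over $B$. Let $\kappa\colon V\to\overline{V}$ be the inclusion of $\{y_0\ne0\}$, and let $H=\{\varphi=y_0\}$.

Consider a point of the central fiber $\overline{V}_0$ with $y_0=0$. It lies in a chart on which the monomial $\chi$ of some vertex of $\cS$ is invertible. Since $\deg\chi=1$, this chart is $Z\times\C$, where $Z$ is an affine toric variety over $B$ and the second coordinate is $y_0/\chi$. The chart meets $V$ in $Z\times\C^*$. As $\cG$ is locally constant along $\C^*$, the functor $\kappa_*$ commutes with restriction of $\cG$ to the central fiber.

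Our point lies on an orbit $O=O_F/\C^*$ of $Z$. Near it, $Z$ is a product $Z'\times O$, and $\cG$ is constant along $O$. If the point is on $H$, then $(\varphi-y_0)/\chi$ has non-zero derivative along $O$, because $\{\varphi_F=0\}$ is smooth and reduced. We may therefore use this function in place of one of the local coordinates on $O$. The K\"unneth formula now shows that $\kappa_*(\cG^\circ)$ is the extension by zero of $\kappa_*\cG|_{\overline{V}\smallsetminus H}$. The same holds on the central fiber. Part (1) follows by proper base change.

For (2), we have shown that
\[
R\Gamma(V_0,\cG^\circ)=R\Gamma_c(\overline{V}_0\smallsetminus H,\kappa_*\cG).
\]
Both $\cG^\circ$ and $\kappa_*\cG$ are perverse, being extensions along affine open embeddings. Both $V_0$ and $\overline{V}_0\smallsetminus H$ are affine. By Artin vanishing, the left side has no cohomology in positive degrees, and the right side has none in negative degrees.
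\end{proof}

\subsection{The pure sheaf of a family}
Let $\cP$ be the object $\cP_O$ for the dense orbit $O$ of $V$. For a subcomplex $\cT$ of $\cS$, set
\[
\cE(\cT)=\gr\Phi(\cP|_{V(\cT)}).
\]
This is a bigraded vector space, by Lemmas~\ref{l:P}(3) and \ref{l:Phi}(2). It carries an action of $\gamma$, which is a translation by a torsion point and preserves $\varphi$. The morphisms of Lemma~\ref{l:P} commute with $\gamma$, by their uniqueness.

\begin{lemma}\label{l:pure}
The spaces $\cE(\cT)$ are the sections of a pure sheaf. Moreover, $\cE\cong\bigoplus_FL_F\otimes\cL^F$, with $L_F$ as in Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:P}(3), the Mayer--Vietoris triangles of the objects $\cP|_{V(\cT)}$ are short exact sequences, and the restriction maps are surjective. Since $\gr\Phi$ is exact, $\cE$ is a sheaf with surjective restriction maps.

By Lemma~\ref{l:P}(1), we have $\cE_F=\gr\Phi(j_*\cU_{O_F})$. Let $d=\dim F+1$. Apply the exact functor $\gr\Phi j_*$ to the $\fm$-adic filtration of $\cU_{O_F}$. We find that the associated graded module of $\cE_F$ is $A_F\otimes\overline{\cE}_F$, where
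\[
\overline{\cE}_F=\gr\Phi\big(j_*\Q(d)[d]\big)=\gr H^d\big(O_F,\{\varphi_F=1\}\big)(d).
\]
So $\cE_F$ is free of finite rank. Split $\cE$ according to the eigenvalue of $\gamma$ and the difference of the two Hodge degrees, and apply (P1) to each summand. This gives a decomposition $\cE\cong\bigoplus_FL_F\otimes\cL^F$.

It remains to identify $L_F$. Clearly $L_\emptyset=\C$. For $F\ne\emptyset$, let $V_F\subseteq O_F/\C^*$ be the zero locus of $\varphi_F$. The variety $\{\varphi_F=1\}$ is equivariantly isomorphic to the complement of $V_F$. The relative cohomology above vanishes outside degree $d$, by Lemma~\ref{l:Phi}(2). Its long exact sequence and Poincar\'e duality give
\begin{align*}
(-1)^dE(\overline{\cE}{}_F^\vee;u,v)&=(uv-1)^d-uv\big((uv-1)^{d-1}-E(V_F;u,v)\big)\\
&=uvE(V_F;u,v)-(uv-1)^{d-1}.
\end{align*}
On the other hand, (P2) gives
\[
E(\overline{\cE}{}_F^\vee;u,v)=\sum_{G\subseteq F}E(L_G^\vee;u,v)\,g([G,F];uv).
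\]
Now compare with Theorem~\ref{t:stapledon}(1) and use induction on $\dim F$.
\end{proof}

\subsection{Proofs of the main formulas}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $p\colon\tY\times\C^*\to Y\times\C^*$ be the projection. It is a vector bundle of rank $k$, and its restriction to $\{\varphi=1\}$ is an affine space bundle over the complement of $X$. So for any complex $\cG$ on $Y\times\C^*$, the complex $p_*(p^*\cG)^\circ$ is the local cohomology of $\cG$ along $X$. Taking $\cG=\D_Y\boxtimes\Q$ gives
\begin{equation}\label{e:cayley}
p_*(\D_{\tY}\boxtimes\Q)^\circ\cong\D_{X/\C^*}(k)[2k].
\end{equation}
We have $qp=q_V\pi$. Combining \eqref{e:nearby}, \eqref{e:cayley} and Lemma~\ref{l:Phi}(1), we obtain
\[
H_m(X_\infty)(k)\cong H^{-m-2k}\Phi\big(\pi_*(\D_{\tY}\boxtimes\cU_{\C^*})|_{V_0}\big).
\]
This isomorphism commutes with $\gamma$, and it takes $N$ to a non-zero multiple of the generator $\theta\in H_1(\C^*)$.

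Replace $\D_{\tY}$ by the complex $\cK$ of Lemma~\ref{l:resolution}. We have $\cP_{O_\tau}\boxtimes\cU_{\C^*}=\cP_{O_\tau\times\C^*}$. By Lemma~\ref{l:P},
\[
(\pi_*\cP_{O_\tau\times\C^*})|_{V_0}=\cP|_{V(\cS_\tau)},
\]
and the morphisms $\res$ become the restriction maps. By Lemma~\ref{l:Phi}(2), the functor $\Phi$ takes each of these objects to a complex concentrated in degree $0$. Hence the spectral sequence of $\cK$ has a single non-zero row. The space $H_1(O_\tau,\C)=A^1_\tau$ acts on $\cE_F$ through restriction of linear functions to the span of $F$. So after applying $\gr$, that row is the complex $K(\cE)$. Therefore
\[
\gr H_m(X_\infty)(k)\cong H_{m+2k}\big(K(\cE)\big).
\]

The class $\theta$ acts on $\cE_F$ through its image in $H_1(O_F)$. This image is the linear function that sends a character of $O_F$ to its exponent of $s$, namely $e\nu$. So $N$ acts as a non-zero multiple of $\nu$, and rescaling the graded pieces makes the multiple $1$. The decomposition in Lemma~\ref{l:pure} is $A_F$-linear on each cell, so it commutes with $\nu$ and with the differential of $K$. The theorem follows.
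\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:refined}]
We run the same argument on the general fiber, and take the limit last. Let $V'$ be the affine toric variety of the cone over $P$, and let $\pi'\colon\tY\to V'$ be the natural map. For each non-empty face $Q$ of $P$, the terms of $\varphi$ over $Q$ define a sch\"on family $X_Q$ in a torus of dimension $\dim Q$. Hence there is a non-empty Zariski open set $U\subseteq\C^*$ such that, for $t\in U$, the polynomial $\varphi(\cdot,t)$ has Newton polytope $P$ and is non-degenerate on all its faces.

For $\cG$ orbit-constructible on $V'$, let $\Phi'(\cG)$ be the direct image on $U$ of $(\cG\boxtimes\Q_U)^\circ$. The product structure in the proof of Lemma~\ref{l:Phi} holds with $t\in U$ as a parameter. So $\Phi'(\cG)$ has locally constant cohomology, and its fiber at $t$ is $\Phi(\cG)$ for the constant family defined by $\varphi(\cdot,t)$. By Lemma~\ref{l:Phi}(2), $\Phi'$ is an exact functor from perverse orbit-constructible objects to admissible variations on $U$.

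Compose $\Phi'$ with the exact tensor functor that takes a variation to $\gr$ of the limit of its $W$-graded pieces. The proof of Lemma~\ref{l:pure} then gives a triply graded pure sheaf $\cE'\cong\bigoplus_QL'_Q\otimes\cL^Q$ on the complex of faces of $P$, with an action of $T_s$. A Tate twist now contributes $uvw^2$ in place of $uv$, and $X_Q$ takes the place of $V_F$. Theorem~\ref{t:stapledon}(2) gives
\[
E(L'^\vee_Q;u,v,w)=w^{\dim Q+1}l^*(Q,\nu;u,v).
\]
By \eqref{e:cayley}, the variation with fibers $H^{BM}_m(X_t)(k)$ is $H^{-m-2k}\Phi'(\pi'_*\D_{\tY})$. By Lemmas~\ref{l:P} and \ref{l:resolution}, its triply graded limit is $H_{m+2k}(K(\cE'))$. Taking the polynomial $E$ of the dual gives the formula.
\end{proof}

\section{Applications to hypersurfaces and Milnor fibers}\label{s:applications}

\subsection{Hypersurfaces of tori}
Let $Y=(\C^*)^n$, $k=1$ and $\dim P=n$. Put $IH(F)=\cL^F(\cS)/\fm\cL^F(\cS)$. By (P3) and \eqref{e:hilb}, its Hilbert polynomial is $h(\lk_\cS F;z)$.

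\begin{corollary}\label{c:torus}
For a sch\"on hypersurface of a torus, the Jordan form of $T$ on $H^{n-1}_c(X_{\gen})$ is given by Theorem~\ref{t:main} with
\[
I^{n-1}(F)=IH(F)\quad(F\ne\emptyset),\qquad I^{n-1}(\emptyset)\cong IH(\emptyset)_{>0}\oplus\C^n.
\]
The summand $\C^n$ lies in degree one and is killed by $\nu$.
\end{corollary}

\begin{proof}
The fan $\Sigma$ has two cones. By (P3), the term of the zero cone has homology $IH(F)$, in homological degree $n+1$. The term of the ray vanishes unless $F=\emptyset$. In that case it is a subcomplex with zero differential, equal to $\bigwedge^i\C^n$ in homological degree $n+i$, and killed by $\nu$. The connecting map $IH(\emptyset)\to\C$ is projection to degree zero. So $I^{n-1}(\emptyset)$ is an extension of $IH(\emptyset)_{>0}$ by $\C^n$. It splits, because $\C^n$ lies in the lowest degree.
\end{proof}

If $F$ is not contained in the boundary of $P$, then $IH(F)$ is the intersection cohomology of a projective toric variety on which $\nu$ is ample. The hard Lefschetz theorem then determines $j^{n-1}_r(F)$ from the $h$-polynomial. For the remaining cells, $j^{n-1}_r(F)$ can depend on the values of $\nu$.

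\begin{theorem}\label{t:jump}
For positive integers $a,b,c,d$, consider the family in $(\C^*)^4$ defined by
\[
(1+x_1+x_2)+x_3(t^{a+b+d}+t^ax_2+x_1x_2)+x_4(t^{a+b+c}+t^bx_1+x_1x_2)=0.
\]
These families are sch\"on, induce the same unimodular triangulation of the same polytope, and have the same equivariant refined limit mixed Hodge numbers. On $H^3_c(X_{\gen})\cong\C^{12}$ we have $(T-1)^2=0$, and
\[
\operatorname{rank}(T-1)=\begin{cases}4&\text{if }ac\ne bd,\\3&\text{if }ac=bd.\end{cases}
\]
\end{theorem}

\begin{proof}
The tropical curves of the three trinomials in $x_1,x_2$ each consist of a vertex and three rays:
\[
\begin{array}{c|c}
\text{vertex}&\text{directions of rays}\\\hline
(0,0)&(1,0),\ (0,1),\ (-1,-1)\\
(a,b+d)&(1,0),\ (0,-1),\ (-1,1)\\
(a+c,b)&(0,1),\ (-1,0),\ (1,-1)
\end{array}
\]
They cross transversally, with multiplicity one, at the six points
\[
(a,0),\ (0,b),\ (a,b),\ (a+c,b+d),\ (0,a+b+d),\ (a+b+c,0).
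\]
The maximal cells of $\cS$ correspond to the three vertices and the six crossings. So $\cS$ is a unimodular triangulation with nine vertices and nine maximal simplices, independent of $a,b,c,d$. It follows that the family is sch\"on, and that $l^*(F,\nu;u)=0$ for $F\ne\emptyset$. The claim about Hodge numbers follows from Theorem~\ref{t:refined}.

By Example~\ref{e:simplicial}, $H=IH(\emptyset)$ is the face ring of $\cS$ modulo linear functions. It has dimension $9$. Its degree one part $H_1$ consists of height functions modulo linear functions, and has dimension $4$. A height function is determined modulo linear functions by the relative positions of the three vertices. So $(a,b,c,d)$ are linear coordinates on $H_1$.

The three curves bound four regions, two rectangles and two trapezoids. Their areas are
\[
ab,\qquad cd,\qquad ad+a^2/2,\qquad bc+b^2/2.
\]
Each region is dual to an interior cell of codimension two, whose link defines a projective toric surface. Intersection numbers on that surface give a linear map $H_2\to\C$ that sends $\nu^2/2$ to the area of the region. The four quadratic forms are linearly independent. Hence $H$ has Hilbert polynomial $1+4z+4z^2$, and the four maps are coordinates on $H_2$.

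Multiplication by $\nu$ from $H_1$ to $H_2$ is the derivative of $\nu\mapsto\nu^2/2$. Its matrix is therefore
\[
\begin{pmatrix}b&a&0&0\\0&0&d&c\\a+d&0&0&a\\0&b+c&b&0\end{pmatrix}.
\]
The determinant is $ab(bd-ac)$, and the first three rows are independent. Now apply Corollary~\ref{c:torus}.
\end{proof}

The invariants of \cite{Sta} are computed from $\cS$ and the classes $[\nu(a)]\in\Q/\Z$ of lattice points. Here those classes are all zero. So no formula in these data gives the Jordan form of $T$.

\subsection{Milnor fibers of complete intersections}\label{s:Milnor}
Let $f_1,\ldots,f_k\in\C[x_1,\ldots,x_n]$ vanish at the origin, and suppose that $d=n-k\ge1$. Assume that each $f_i$ is \define{convenient}, meaning that it contains a power of every variable. Assume also that the systems $(f_1,\ldots,f_{k-1})$ and $(f_1,\ldots,f_k)$ are non-degenerate. That is, for each positive weight $\xi$, the initial forms of each system have independent differentials at their common zeros in $(\C^*)^n$. The two systems then define complete intersections with at most an isolated singularity at the origin \cite{Oka}.

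Let $X$ be the local family $f_1=\cdots=f_{k-1}=f_k-t=0$. It is non-degenerate. Indeed, by convenience, the initial forms on a non-zero coordinate subspace are initial forms of the $f_i$. If the last initial form has a constant term, independence follows from Euler's relation.

Let $\cC$ be the Cayley complex of the constant local system $(f_1,\ldots,f_k)$. Let $\cC'\subseteq\cC$ be that of $(f_1,\ldots,f_{k-1})$. For $Q\in\cC$, let $\Delta_Q$ be the convex hull of $Q$ and the exponent $a_0$ of $y_k$. Since $f_k(0)=0$, every cell of $\cC$ is cut out by a functional that is negative at $a_0$. It follows that the cells of $\cS$ are the $Q$ and the $\Delta_Q$. We have $\nu(a_0)=1$, and $\nu=0$ on $\cC$.

Over a point $(m_1,\ldots,m_k)$ of the standard simplex in $\R^k$, the fiber of $\cC$ is the union of the bounded faces of $\sum m_i\Gamma_i$, where $\Gamma_i$ is the Newton polyhedron of $f_i$. So radial projection in $\R^n$ makes $\cC$ a topological subdivision of a product of simplices of dimensions $n-1$ and $k-1$. The face indexed by non-empty sets $S\subseteq[n]$ and $S'\subseteq[k]$ is subdivided by the ball $\cC_{S,S'}$ of cells in $\R^S\times\R^{S'}$. The local $h$-polynomial \eqref{e:localh} becomes
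\begin{multline*}
l_k(Q;z)=\sum_{\substack{S,S'\ne\emptyset\\Q\in\cC_{S,S'}}}(-1)^{n+k-|S|-|S'|}h(\lk_{\cC_{S,S'}}Q;z)\\
-(-1)^{n+k}\delta_{Q,\emptyset}(1+z+\cdots+z^{k-1}).
\end{multline*}
Define $l_{k-1}(Q;z)$ in the same way from $\cC'$. Set it equal to zero if $k=1$ or $Q\notin\cC'$.

Each $\cC_{S,S'}$ is a ball whose boundary is the union of the smaller ones. So these are strong formal subdivisions in the sense of \cite{KSC}, and by \cite[Section~4]{KSC},
\begin{equation}\label{e:symmetry}
l_j(Q;z)=z^{n+j-2-\dim Q}\,l_j(Q;z^{-1})\qquad(j=k-1,k).
\end{equation}
A polynomial satisfying $l(z)=z^\delta l(z^{-1})$ can be written uniquely as
\[
l(z)=\sum_{r\equiv\delta+1\ (\mathrm{mod}\ 2)}b_r\,z^{(\delta+1-r)/2}(1+z+\cdots+z^{r-1}).
\]
Let $b_r(Q)$ and $b'_r(Q)$ be these coefficients for $l_k(Q;z)$ and $l_{k-1}(Q;z)$. They are zero for $r$ of the other parity.

\begin{corollary}\label{c:icis}
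The numbers $J_{r,\alpha}$ of Jordan blocks of size $r$ and eigenvalue $\alpha$ on the middle cohomology of the Milnor fiber satisfy
\[
\sum_\alpha J_{r,\alpha}\,\alpha=\sum_{Q\in\cC}\big(l^*(\Delta_Q,\nu;1)+l^*(Q,\nu;1)\big)\,b_r(Q)+\sum_{Q\in\cC'}l^*(Q,\nu;1)\,b'_r(Q).
\]
Every term on the right has non-negative coefficients.
\end{corollary}

For $k=1$ this is \cite[Corollary~6.22]{Sta}. For the proof, call a cyclic graded $\C[N]$-module a \define{string}. Its \define{center} is the average of its weights.

\begin{lemma}\label{l:strings}
The module $\gr H^d_c(X_\infty)$ is a direct sum of strings with center $d$ or $d-1$.
\end{lemma}

\begin{proof}
Near the origin, $\Psi=\psi_t\Q_X[d]$ is perverse and self-dual up to a twist. Its weight filtration is the monodromy filtration centered at $d$ \cite{Sai}. By duality, $H^d_c(X_\infty)$ is the largest subobject of $\Psi$ supported at the origin. It contains $N\Psi$, since $N=0$ away from the origin.

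Let $H$ be the summand of the semisimple object $\Gr^M\Psi$ that is supported at the origin. It is a sum of strings with center $d$, and
\[
NH\subseteq\Gr^MH^d_c(X_\infty)\subseteq H.
\]
Choose homogeneous generators of the strings of $H$ so that some of them span the middle term modulo $NH$. The middle term is then the sum of some of these strings, and of the others with their generators removed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:icis}]
Monodromy is defined over $\Q$, so by Poincar\'e duality we may work with $H^d_c$. By Hamm's theorem \cite{Ha}, the only other non-zero group is $H^{2d}_c(X_\infty)=\Q(-d)$.

We claim that this group comes from $F=\emptyset$ in Theorem~\ref{t:main}. The terms of $K(\cE)$ with $S'=\emptyset$ lie in the summand of $F=\emptyset$, and they compute the Borel--Moore homology of the zero section $Y\subseteq\tY$. Under \eqref{e:cayley}, the fundamental class of $Y$ has non-zero image in $H_{2d}(X_\infty)(k)$. This can be checked on a transversal slice at a smooth point of $X_{\gen}$. There $\varphi=\sum y_ix_i$, and the zero section meets the vanishing thimble $\{y=\bar{x}\}$ transversally in one point. This proves the claim.

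Hence, for each $F$ with $L_F\ne0$, the Euler characteristic of $K(\cL^F)$ gives
\begin{equation}\label{e:euler}
(-1)^{n+k}i^d(F;z)+\delta_{F,\emptyset}z^n=\sum_{S,S'}(z-1)^{|S|+|S'|}\Hilb\big(\cL^F(\cS_{S,S'});z\big),
\end{equation}
where $\cS_{S,S'}$ consists of the cells in $\R^S\times\R^{S'}$.

If $Q\in\cC'$, then $\Delta_G$ is a lattice pyramid of height one over each face $G$ of $Q$. Taking such a pyramid changes neither $h^*$ nor $g$, so $L_{\Delta_Q}=0$. It remains to consider $F=Q$, and $F=\Delta_Q$ with $Q\notin\cC'$.

Suppose that $S$ and $S'$ are non-empty and $Q\in\cC_{S,S'}$. If $k\in S'$, then $\cS_{S,S'}$ is a cone over $\cC_{S,S'}$. By \eqref{e:hilb}, the corresponding term of \eqref{e:euler} is $(-1)^{|S|+|S'|}h(\lk_{\cC_{S,S'}}Q;z)$. If $k\notin S'$, then $F=Q$ and $\cS_{S,S'}=\cC_{S,S'}$, and the term is $1-z$ times the same expression. The terms with $S$ or $S'$ empty occur only for $F=\emptyset$. Those with $S=\emptyset$ cancel in pairs, and those with $S'=\emptyset\ne S$ sum to $z^n-1$. Adding up, we find
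\[
i^d(\Delta_Q;z)=l_k(Q;z),\qquad i^d(Q;z)=l_k(Q;z)+z\,l_{k-1}(Q;z)
\]
whenever the corresponding $L_F$ is non-zero.

The degree $i$ part of $I^d(F)$ contributes weight $\dim F+1+2i-2k$ to $H^d_c(X_\infty)$. With these weights, \eqref{e:symmetry} says that $i^d(\Delta_Q;z)$ is symmetric about $d$. It also says that the two summands of $i^d(Q;z)$ are symmetric about $d-1$ and $d$ respectively. By Theorem~\ref{t:main} and Lemma~\ref{l:strings}, $I^d(F)$ is a sum of strings with these two centers. A polynomial that is symmetric about two different centers is zero. So each of the summands above is the Hilbert polynomial of the strings with the corresponding center.

Thus $j^d_r(\Delta_Q)=b_r(Q)$ and $j^d_r(Q)=b_r(Q)+b'_r(Q)$ whenever $L_F\neq0$, and each of these coefficients counts strings. Theorem~\ref{t:main} now gives the formula and its non-negativity.
\end{proof}

\begin{example}
Let $f_1=x_1^4+x_2^4+x_3^4+x_1x_2x_3$, and let $f_2$ be a general linear form. Then $\cC'$ is a triangle subdivided at one interior vertex, and $l_1(\emptyset;z)=z+z^2$. The complex $\cC$ is the cone from that vertex over the other four facets of a triangular prism. Its $h$-polynomial is $1+3z+3z^2$, and $l_2(\emptyset;z)=2z^2$. So $Q=\emptyset$ contributes one block of size $2$ and two blocks of size $1$, all with eigenvalue $1$. These are all the blocks, since $\{f_1=f_2=0\}$ is an ordinary plane triple point, with Milnor number $4$. The block of size $d+1$ with eigenvalue $1$ comes from the second sum in Corollary~\ref{c:icis}. Such a block cannot occur when $k=1$.
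\end{example}

\end{document}
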